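\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{stmt}[1]{\begin{quote}\underline{\textbf{#1.}}\ }{\end{quote}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{Particles on Arbitrary Closed Manifolds as Spin Chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
We prove a general form of the correspondence between spin chains and point particles. Let the classical energy of a chain have a transversally non-degenerate minimum on a closed isotropic submanifold $\M$ of a product of compact coadjoint orbits, and let its zero-point energy be constant along $\M$. Then, at large spin $\lambda$, each low-lying level agrees up to $O(1/\lambda)$ with the corresponding level of a Laplace-type operator on $\M$. Observables, time evolution and partition functions converge as well. No symmetry is needed, and $\M$ need not be Lagrangian. As a consequence, the Laplace--Beltrami operator of every closed Riemannian $n$-manifold is the limit of a system of $2n$ $\mathbf{SU}(2)$ spins, and every Laplace-type operator on a vector bundle is the limit of a two-site $\mathbf{SU}(m)$ chain. This covers manifolds that have no Lagrangian embedding in any product of compact orbits.

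\tableofcontents

\section{Introduction}

Let $(\M,g)$ be a closed connected Riemannian manifold of dimension $n\geq1$. A quantum particle on $\M$ is governed by a \textit{Laplace-type operator}
\begin{equation}\label{LT}
P=\nabla^*\nabla+V\,,
\end{equation}
where $\nabla$ is a unitary connection on a Hermitian vector bundle and $V$ is a Hermitian potential. Examples are the Laplace--Beltrami operator $-\triangle$, magnetic Laplacians and the Hodge Laplacian. We ask when $P$ is the large spin limit of a \textit{spin chain}, that is, of a Hamiltonian $H_\lambda$ on a tensor product of irreducible representations whose highest weights grow linearly with $\lambda$.

Krivorol \cite{Kri}, following Bykov \cite{Byk}, proposes this answer. Embed $\M$ as a Lagrangian submanifold in a product of coadjoint orbits, so that its Darboux--Weinstein neighbourhood is dense, and choose a classical energy that is minimal on $\M$. Then one expects
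\begin{equation}\label{expected}
\mathsf{Spec}(-\triangle)=\lim_{\lambda\to\infty}\mathsf{Spec}(H_\lambda)\,,
\end{equation}
with the metric read off from the Hessian of the energy. In \cite{Kri} this is supported by a rescaling of the classical action and by homogeneous examples, and a general theory is left open. We prove the following statement for compact orbits; its precise form is Theorem~1.

\begin{quote}
\textit{If the classical energy has a transversally non-degenerate minimum on an isotropic submanifold $\M$, and the zero-point energy is constant on $\M$, then the low-energy sector of the chain is a particle on $\M$. The metric is determined by the Hessian, and the energy levels agree up to $O(1/\lambda)$.}
\end{quote}

Thus both geometric hypotheses of \cite{Kri} can be relaxed: density plays no role, and ``Lagrangian'' can be replaced by ``isotropic''. The theorem also corrects \eqref{expected}. In general the particle feels a gauge field, a potential, and an Aharonov--Bohm flux proportional to $\lambda$.

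The passage to isotropic submanifolds is essential. By a theorem of Viterbo and Eliashberg \cite[Theorem 1.7.5]{EGH}, a uniruled K\"ahler manifold of complex dimension at least three contains no closed orientable Lagrangian submanifold admitting a metric of negative sectional curvature. Products of compact orbits are uniruled, so the Lagrangian construction cannot reach, for instance, closed orientable hyperbolic three-manifolds. Isotropic embeddings always exist, and we deduce that \textit{every} operator \eqref{LT} on \textit{every} closed manifold is a large spin limit (Theorem~2). The Hamiltonians used there quantize smooth functions of the spins. Polynomials of fixed degree suffice to reproduce the Laplace--Beltrami spectrum with any prescribed relative accuracy (Theorem~3).

Let us place these results among earlier ones. The link between antiferromagnets and sigma models goes back to Haldane \cite{Hal}, and its Lagrangian interpretation to \cite{Byk}. For point particles, Bykov and Kuzovchikov treated flag manifolds \cite{BKu1,BKu3} and studied isotropic embeddings of coadjoint orbits \cite{BKu2}. After \cite{Kri}, Bykov and Krivorol treated the plane, torus, sphere and hyperbolic plane \cite{BKr1} and Grassmannians \cite{BKr2}, and Kuzovchikov treated the classical compact groups \cite{Kuz}. These works concern particular homogeneous metrics. For flags, Grassmannians and groups they give exact truncations at finite spin, whereas our results are asymptotic.

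On the analytic side, the closest work is that of Deleporte \cite{Del}. He proves that low-energy states of Toeplitz operators concentrate where the zero-point energy is least. For an isotropic minimal set he expands the ground state when that least value is attained at a single non-degenerate point. We treat the opposite case, where states spread over all of $\M$. For a closed curve in a two-dimensional phase space this case, including the oscillation with the flux, was analysed by Deleporte and V\~u Ng\d{o}c \cite{DV}. Analogues for Schr\"odinger operators appear in \cite{HS,WT}. Our trial states are of the kind used in \cite{Mas,BPU,Cha,GUW}, and the integration by parts is Tuynman's \cite{Tuy}. The main new step is an exact ground-state representation, which writes the spin Hamiltonian as a Dirichlet form with a Gaussian weight around $\M$.

Section~\ref{general} proves the general theorem, and Section~\ref{examples} applies it. Non-compact orbits, including the plane and hyperbolic plane of \cite{Kri}, are not covered. We also leave open the question of \cite{Kuz} about which spaces admit exact truncations.

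\section{From spin chains to particles: the general theorem}\label{general}

\subsection{Setting and statement}

Let $X$ be a product of integral coadjoint orbits of compact groups, with K\"ahler form $\omega$ and complex dimension $N$. Let $\mathscr L$ be the line bundle of curvature $-i\omega$, and let $\mathscr E$ be a fixed irreducible homogeneous Hermitian holomorphic bundle, for example the trivial line bundle. By the Borel--Weil theorem, for large $\lambda\in\mathbb N$ the space
\begin{equation}
\mathscr H_\lambda=H^0(X,\mathscr L^\lambda\otimes\mathscr E)
\end{equation}
is a tensor product of irreducible representations, one for each orbit.\footnote{The proof of Theorem~1 works for any compact prequantized K\"ahler manifold and any Hermitian holomorphic bundle $\mathscr E$.} Let $\Pi$ be the orthogonal projector onto $\mathscr H_\lambda$, and write $T(F)=\Pi F$ for the Toeplitz operator of $F\in C^\infty(X,\operatorname{End}\mathscr E)$. We consider Hermitian operators
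\begin{equation}\label{H}
H_\lambda=T(\lambda^2h+\lambda h_1+h_2)+O(\lambda^{-1})\,,
\end{equation}
where $h$ is a smooth real function, $h_1$ and $h_2$ are smooth Hermitian endomorphisms, and the remainder is measured in operator norm.

Inner products are linear in the first argument, and $\re$ denotes the Hermitian part. For a $(1,0)$-vector we put $|Z|^2=-i\omega(Z,\bar Z)$. At a point where $\omega=i\sum\dif z_j\wedge\dif\bar z_j$ we put $\square=\sum\partial_{z_j}\partial_{\bar z_j}$. Positive constants $c,C$ do not depend on $\lambda$, which is always large.

For $s\in\mathscr H_\lambda$ and a $(1,0)$-field $Z$ we have $\nabla_{\bar Z}s=0$, so integration by parts gives
\begin{equation}\label{parts}
\langle F\nabla_Zs,s\rangle=-\langle(\delta_ZF)s,s\rangle\,,\qquad \delta_ZF:=\nabla_ZF+F\operatorname{div}Z\,.
\end{equation}
A spin generator has the form $S=-i\nabla_K+\lambda\mu+\mu'$, where $K$ is a Killing field, $\mu$ is its moment map and $\mu'$ is an endomorphism of $\mathscr E$. Hence
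\begin{equation}\label{TS}
T(F)\,S=T\big(\lambda F\mu+F\mu'+i\delta_{K^{1,0}}F\big)\,.
\end{equation}
By induction, every Hermitian operator $\lambda^2\mathcal P(S/\lambda,1/\lambda)$, with $\mathcal P$ a non-commutative polynomial, has the form \eqref{H} with $h=\mathcal P(\mu,0)$. This includes all the compact chains of \cite{Kri}.

We make two assumptions. The first is classical.
\begin{itemize}
\item[\textbf{(A)}] $h\geq0$, the set $\M=h^{-1}(0)$ is a closed connected submanifold of dimension $n\geq1$ with $\omega|_{\mathrm T\M}=0$, and the kernel of the Hessian of $h$ at each $x\in\M$ is $\mathrm T_x\M$.
\end{itemize}
By the symplectic normal form of non-negative quadratic forms \cite[Theorem 21.5.3]{Hor}, $\mathrm T_xX$ has linear coordinates in which $\omega=\sum_{a=1}^N\dif q_a\wedge\dif p_a$ and the quadratic part of $h$ is
\begin{equation}\label{normal}
h_x^{(2)}=\sum_{a\leq n}p_a^2+\frac12\sum_{a>n}\nu_a\big(p_a^2+q_a^2\big)\,,\qquad\nu_a>0\,.
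\end{equation}
The $\nu_a$ are the spin-wave frequencies. They are absent when $\M$ is Lagrangian. The metric on $\M$ is $g=\sum_{a\leq n}\dif q_a^2$. Invariantly, for $\zeta\in\mathrm T^*_x\M$,
\begin{equation}\label{metric}
|\zeta|_g^2=\min\big\{h_x^{(2)}(v)\ :\ \omega(v,\cdot)|_{\mathrm T_x\M}=\zeta\big\}\,.
\end{equation}
The second assumption concerns the \textit{zero-point energy}, which for $h_1=0$ is the Melin value of \cite{Del}.
\begin{itemize}
\item[\textbf{(B)}] The quantity $\varepsilon:=h_1+\frac12\square h+\frac12\sum_{a>n}\nu_a$ vanishes on $\M$.
\end{itemize}
If $\varepsilon$ is a constant scalar, one first subtracts $\lambda\varepsilon$ from $H_\lambda$. Note that $\mathscr L|_\M$ is flat, because $\M$ is isotropic. We write $E_1\leq E_2\leq\ldots$ for eigenvalues counted with multiplicity.

\begin{stmt}{Theorem 1}
Assume (A) and (B). There are a unitary connection on $\mathscr E|_\M$ and a Hermitian potential $V$, both independent of $\lambda$ and given by \eqref{AV} below, with the following properties. Let $P_\lambda$ be the resulting operator \eqref{LT} on $L^2(\M,\mathscr L^\lambda\otimes\mathscr E)$, for the metric \eqref{metric}.
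\begin{enumerate}
\item[(i)] For every $k$, $\ |E_k(H_\lambda)-E_k(P_\lambda)|\leq C_k/\lambda$.
\item[(ii)] For every $t>0$, $\ \operatorname{Tr}e^{-tH_\lambda}-\operatorname{Tr}e^{-tP_\lambda}\to0$.
\item[(iii)] There are linear maps $\Psi:C^\infty(\M,\mathscr L^\lambda\otimes\mathscr E)\to\mathscr H_\lambda$ such that, for orthonormal eigenvectors $v_k$ of $P_\lambda$, fixed $j,k$ and any smooth $F$,
\begin{gather*}
\langle T(F)\Psi v_j,\Psi v_k\rangle=\langle F|_\M\,v_j,v_k\rangle+O(\lambda^{-1})\,,\\
\big\|e^{-itH_\lambda}\Psi v_k-\Psi e^{-itP_\lambda}v_k\big\|\leq C_k(1+|t|)\,\lambda^{-1/2}\,.
\end{gather*}
\end{enumerate}
If $\mathscr L|_\M$ has trivial holonomy, then $P_\lambda$ does not depend on $\lambda$.
\end{stmt}

The remainder in \eqref{H} does not affect these claims, so we drop it.

\subsection{Classical part}

We first solve a complex Hamilton--Jacobi equation, which fixes the shape of the low-energy states transverse to $\M$. Let $r$ be the distance to $\M$, and let $\mathbb L$ be the pull-back of the flat bundle $\mathscr L|_\M$ to a tubular neighbourhood.

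\begin{stmt}{Lemma 1}
Assume (A). Near $\M$ there are a section $e$ of $\mathscr L\otimes\mathbb L^{-1}$ and a positive definite Hermitian form $A$ on $(1,0)$-forms such that $\varphi:=-\log|e|^2$ satisfies
\begin{equation}\label{HJ}
cr^2\leq\varphi\leq Cr^2\,,\qquad\nabla e=(-\partial\varphi+\kappa)\,e\,,\qquad h=|\partial\varphi|_A^2\,,
\end{equation}
where the 1-form $\kappa$ vanishes to infinite order on $\M$. At each $x\in\M$ there is a basis $Z_a$ of $\mathrm T_x^{1,0}X$, with $Z_a=(\partial_{q_a})^{1,0}$ for $a\leq n$, such that
\begin{equation}\label{AonM}
|\gamma|_A^2=\sum_{a=1}^N|\gamma(Z_a)|^2\,,\qquad\operatorname{tr}A:=\sum_{a=1}^N|Z_a|^2=\frac12\square h+\frac12\sum_{a>n}\nu_a\,.
\end{equation}
\end{stmt}

\textit{Step 1: quadratic order.} In the coordinates \eqref{normal} put
\[
\tau_a=\partial_{q_a}\quad(a\leq n)\,,\qquad\tau_a=\sqrt{\nu_a/2}\,(\partial_{q_a}-i\partial_{p_a})\quad(a>n)\,.
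\]
Then $h_x^{(2)}=\sum_a|\omega(\tau_a,\cdot)|^2$, and $-i\omega(\tau_a,\bar\tau_b)$ is the diagonal matrix with entries $0,\ldots,0,\nu_{n+1},\ldots,\nu_N$. The $\tau_a$ span a complex Lagrangian plane $\Lambda_x$. It is the sum of $\mathrm T_x\M\otimes\mathbb C$ and the eigenspaces of the linearized Hamiltonian field whose eigenvalues lie on one open half of the imaginary axis. So $\Lambda_x$ is independent of the coordinates and smooth in $x$.

Take complex linear coordinates on $\mathrm T_xX$ with $\omega=i\sum\dif z_j\wedge\dif\bar z_j$. On $\Lambda_x$ we have $|\dif z(v)|^2-|\dif\bar z(v)|^2=-i\omega(v,\bar v)\geq0$. Hence $\Lambda_x=\{\dif\bar z=\Sigma\,\dif z\}$ for a symmetric matrix $\Sigma$ with $\|\Sigma\|\leq1$. The quadratic form
\[
\varphi_x=|z|^2-\re(z\cdot\Sigma z)
\]
is non-negative. It vanishes exactly when $\bar z=\Sigma z$, that is, on the real vectors of $\Lambda_x$, which form $\mathrm T_x\M$. For $v\in\Lambda_x$, direct differentiation gives
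\begin{equation}\label{linear}
v^{1,0}\varphi_x=-i\,\omega(v,\cdot)\,.
\end{equation}
Put $Z_a=\tau_a^{1,0}$ and define $A_x$ by the first formula in \eqref{AonM}. Then $h_x^{(2)}=|\partial\varphi_x|^2_{A_x}=\sum_a|Z_a\cdot(\bar z-\Sigma z)|^2$. The trace formula follows by adding the identities
\[
\square h=\sum_a\big(|Z_a|^2+|\Sigma Z_a|^2\big)\,,\qquad\sum_{a>n}\nu_a=\sum_a\big(|Z_a|^2-|\Sigma Z_a|^2\big)\,.
\]

\textit{Step 2: all orders.} We now work locally and modulo functions vanishing to infinite order on $\M$, that is, with Taylor series along $\M$. An isotropic submanifold is totally real, so functions on it have formally holomorphic extensions \cite{HW}. In particular there are formally holomorphic coordinates $z_1,\ldots,z_N$ in which
\[
\M=\{\operatorname{Im}z_1=\ldots=\operatorname{Im}z_n=0,\ w=0\}\,,\qquad w:=(z_{n+1},\ldots,z_N)\,.
\]
Formally holomorphic functions are power series in $w$ whose coefficients are smooth functions on $\M$, extended by their Taylor series in $i\operatorname{Im}z_1,\ldots,i\operatorname{Im}z_n$.

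Extend the section $1$ of $(\mathscr L\otimes\mathbb L^{-1})|_\M$ to a formally holomorphic section $e_0$, and put $\varphi_0=-\log|e_0|^2$. Then $i\partial\bar\partial\varphi_0=\omega$. On $\M$ the form $\nabla e_0/e_0=-\partial\varphi_0$ annihilates $\mathrm T\M$, so it is a combination of the $\dif w$. We remove it by multiplying $e_0$ by the exponential of a function linear in $w$. Now $\varphi_x$ and the quadratic part of $\varphi_0$ have the same $(1,1)$-part, and both have $\mathrm T_x\M$ in their kernel. They therefore differ by the real part of a quadratic form in $w$, which we remove in the same way.

Put $\xi_j=\partial\varphi_0/\partial z_j$. Then $(z,\xi)$ are formal coordinates with $\omega=i\sum\dif z_j\wedge\dif\xi_j$ and $\Lambda_x=\{\dif\xi=0\}$, and the ideal $I$ of $\M$ is generated by $w$ and $\xi$. Write $h=h(z,\xi)$. Since $h\in I^2$ and $h^{(2)}_x$ vanishes on $\Lambda_x$, we have $h(z,0)=O(w^3)$.

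We look for $e=e_0\exp\psi$, where $\psi=\sum_{k\geq3}\psi_k$ is formally holomorphic and $\psi_k$ has degree $k$ in $w$. Then $\partial_j\varphi=\xi_j-\partial_j\psi$. So $h$ lies in the ideal $J=(\partial_1\varphi,\ldots,\partial_N\varphi)$ if and only if
\begin{equation}
h(z,\partial\psi)=0\,.
\end{equation}
The degree $k$ part of this equation reads $\mathcal Z\psi_k=$ (terms determined by $\psi_3,\ldots,\psi_{k-1}$). Here $\mathcal Z$ is the part of $\sum_{j>n}\partial_{\xi_j}h(z,0)\,\partial_{z_j}$ that is linear in $w$. Up to a factor $\pm i$, it is the linearized Hamiltonian field on $\Lambda_x/(\mathrm T_x\M\otimes\mathbb C)$. Its eigenvalues on polynomials of degree $k$ are therefore $\pm(\nu_{a_1}+\ldots+\nu_{a_k})\neq0$. Hence $\psi$ exists and is unique.

Two choices of $e_0$ differ by a factor $\exp O(w^3)$, so uniqueness makes the local solutions agree. Borel's lemma gives a smooth section $e$ with this Taylor series. It has the first two properties in \eqref{HJ}.

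\textit{Step 3: factorization.} By \eqref{linear}, $J$ has local generators $\eta_a$ ($a\leq n$) and $\zeta_a$ ($a>n$) such that, on $\M$, the $\dif\eta_a$ are real and span the forms $\omega(\tau_a,\cdot)$ with $a\leq n$, while the $\dif\zeta_a$ span those with $a>n$. Thus $I=J+\bar J$. The imaginary series $\eta_a-\bar\eta_a$ lies in $I^2=IJ+I\bar J$, so it equals $c_a-\bar c_a$ with $c_a\in IJ$. Replacing $\eta_a$ by $\eta_a-c_a$, we may take $\eta_a$ real.

Expand $h$ in the transverse coordinates $\eta,\zeta,\bar\zeta$. Since $h$ is real, it lies in $J\cap\bar J\cap I^2$. So each monomial has degree at least two, and none involves only the $\zeta$ or only the $\bar\zeta$. Each monomial is therefore divisible by a product of type $\eta\eta$, $\zeta\eta$, $\eta\bar\zeta$ or $\zeta\bar\zeta$. This shows that $h\in J\bar J$, so $h=|\partial\varphi|_A^2$ for a formal Hermitian form $A$. Writing the quadratic terms as in Step~1, we get $A=A_x$ on $\M$.

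A partition of unity and Borel's lemma make $A$ global and smooth, and it is positive near $\M$. Now $|\partial\varphi|_A^2$ is comparable to $r^2$ and agrees with $h$ to infinite order on $\M$. The ratio $h/|\partial\varphi|_A^2$ is thus smooth and equals $1$ on $\M$. Multiplying $A$ by this ratio finishes the proof. \done

\subsection{Quantization}

Fix a cutoff $0\leq\chi\leq1$ that is supported in the neighbourhood of Lemma~1 and equals $1$ near $\M$. For an $\operatorname{End}\mathscr E$-valued $(1,0)$-form $\beta$ put
\[
D=\nabla^{1,0}+\lambda\,\partial\varphi+\beta\,.
\]
The factorization of $h$ has an exact quantum counterpart.

\begin{stmt}{Lemma 2}
There are smooth Hermitian endomorphisms $k_1,k_2$, independent of $\lambda$, such that for all $s\in\mathscr H_\lambda$
\begin{equation}\label{GSR}
\int_X\chi^2|Ds|_A^2=\big\langle T(\lambda^2\chi^2h+\lambda k_1+k_2)s,s\big\rangle\,.
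\end{equation}
Here $k_1=k_1^0+2\chi^2\re(\beta,\partial\varphi)_A$, where $k_1^0$ does not depend on $\beta$ and equals $-\operatorname{tr}A$ on $\M$.
\end{stmt}

Let $Z$ be a $(1,0)$-field. Integrating by parts and commuting $\nabla_{\bar Z}$ with $\nabla_Z$ gives
\[
\|\nabla_Zs\|^2=\big\langle\big(\lambda|Z|^2+R^{\mathscr E}(Z,\bar Z)-\nabla_{Z'}\big)s,s\big\rangle\,,\qquad Z'=[\bar Z,Z]^{1,0}+(\operatorname{div}\bar Z)Z\,,
\]
where $R^{\mathscr E}$ is the curvature of $\mathscr E$. By \eqref{parts}, for any endomorphism $F$,
\begin{equation}\label{one}
\|\nabla_Zs+Fs\|^2=\big\langle T\big(F^\dagger F-2\re\delta_ZF^\dagger+\lambda|Z|^2+R^{\mathscr E}(Z,\bar Z)+\re\operatorname{div}Z'\big)s,s\big\rangle\,.
\end{equation}
Take $F=\lambda Z\varphi+\beta(Z)$. The coefficient of $\lambda^2$ in the symbol is $|Z\varphi|^2$, and that of $\lambda$ is
\begin{equation}\label{sub}
2\re\big(\beta(Z)\overline{Z\varphi}\big)-2\re\delta_Z(\bar Z\varphi)+|Z|^2\,.
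\end{equation}
On $\M$ we have $\dif\varphi=0$ and $Z\bar Z\varphi=|Z|^2$, so \eqref{sub} equals $-|Z|^2$ there. Now write $\chi^2|\gamma|_A^2=\sum_a|\gamma(Y_a)|^2$ with finitely many smooth $(1,0)$-fields $Y_a$, and sum over $Z=Y_a$. \done

By (B) and \eqref{AonM}, $h_1-k_1^0$ vanishes on $\M$. The functions $\partial_j\varphi$ and their conjugates generate the ideal of $\M$: they have no other common zeros, and their differentials span the conormal bundle. We can therefore choose $\beta$, first locally and then by a partition of unity, so that
\begin{equation}\label{beta}
k_1=h_1\quad\text{on}\quad\{\chi\geq\tfrac12\}\,.
\end{equation}
Put $W=h_2-k_2$ and $W_\lambda=\lambda^2(1-\chi^2)h+\lambda(h_1-k_1)+W$. We obtain the ground-state representation
\begin{equation}\label{Q}
\langle H_\lambda s,s\rangle=Q(s):=\int_X\Big(\chi^2|Ds|_A^2+(W_\lambda s,s)\Big)\,,\qquad s\in\mathscr H_\lambda\,.
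\end{equation}
We have $W_\lambda=W$ near $\M$, $W_\lambda\geq W$ where $\chi\geq\frac12$, and $W_\lambda\geq c\lambda^2$ elsewhere. Adding a constant to $h_2$ shifts both spectra in Theorem~1 equally, so we may assume $W_\lambda\geq1$. Then $Q$ is a Hermitian form on all smooth sections, and $Q(s)\geq\|s\|^2$.

We will need the localization estimate
\begin{equation}\label{loc}
\lambda^2\|r^2s\|^2\leq CQ(s)\,,\qquad s\in\mathscr H_\lambda\,.
\end{equation}
To prove it, sum \eqref{one} over the fields $Z=(Y_b\varphi)Y_a$, again with $F=\lambda Z\varphi+\beta(Z)$. The left side is $\int\chi^4h|Ds|_A^2\leq CQ(s)$. These fields are $O(r)$, so by \eqref{sub} the symbol on the right is $\lambda^2\chi^4h^2+O(\lambda r^2)+O(1)$. Using also $W_\lambda\geq c\lambda^2$ on $\{\chi<\frac12\}$, we get $\lambda^2\|r^2s\|^2\leq CQ(s)+C\lambda\|r^2s\|\,\|s\|$. This implies \eqref{loc}.

\subsection{The large spin limit}

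Let $U$ be a thin tube around $\M$ on which $\chi=1$. Write its points as $(x,y)$, with $x\in\M$ and $y$ a normal vector, so that $r=|y|$. Put $e_\lambda=\lambda^{(2N-n)/4}e^{\otimes\lambda}$ and decompose the measure
\[
\dif m:=|e_\lambda|^2\,\frac{\omega^N}{N!}=\rho_\lambda(x)\,\dif\mathrm{vol}_g(x)\,\dif\sigma_x(y)\,,
\]
where $\sigma_x$ is a probability measure on the fibre. By Laplace's method, in which the terms of order $\lambda^{-1/2}$ are odd in $y$ and integrate to zero,
\begin{equation}\label{Laplace}
\rho_\lambda=\rho+O(\lambda^{-1})\,,\qquad\int f\,\dif\sigma_x=f(x,0)+O\big(\lambda^{-1}\|f\|_{C^2}\big)\,,\qquad\int r^j\dif\sigma_x=O(\lambda^{-j/2})\,.
\end{equation}
The smooth function $\rho>0$ is given by the Gaussian integral of $\exp(-\varphi_x)$ over the normal space. On sections of $(\mathscr L^\lambda\otimes\mathscr E)|_\M$ we use the measure $\rho\,\dif\mathrm{vol}_g$ and the form
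\begin{equation}
Q_\M(u)=\int_\M\Big(|\nabla u+\beta u|_g^2+(Wu,u)\Big)\rho\,\dif\mathrm{vol}_g\,.
\end{equation}
Define Hermitian-valued 1-forms $\mathcal A,\mathcal B$ by $\beta|_{\mathrm T\M}-\frac12\dif\log\rho=i\mathcal A+\mathcal B$. After the unitary substitution $u\mapsto\rho^{1/2}u$ and one integration by parts, $Q_\M$ becomes the form of
\begin{equation}\label{AV}
P_\lambda=\nabla'^*\nabla'+V\,,\qquad\nabla'=\nabla+i\mathcal A\,,\qquad V=W+\mathcal B_i\mathcal B^i-\nabla'_i\mathcal B^i\,.
\end{equation}
This is the operator of Theorem~1. It remains to compare $Q$ with $Q_\M$, for which we define a map in each direction.

\textit{From the chain to the particle.} On $U$ write $s=b\,e_\lambda$, where $b$ is a section of $\mathbb L^\lambda\otimes\mathscr E$. Identify the fibres over $(x,y)$ and $(x,0)$ by radial parallel transport, and set $\mathsf Rs(x)=\int b\,\dif\sigma_x$.

\textit{From the particle to the chain.} Extend a section $v$ on $\M$ to a section $\tilde v$ of $\mathbb L^\lambda\otimes\mathscr E$, supported in $U$, such that
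\begin{equation}\label{ext}
\bar\partial\tilde v=O(r^3)\,,\qquad(\nabla\tilde v+\beta\tilde v)(Z_a)=0\quad\text{on $\M$ for }a>n\,.
\end{equation}
Locally, in a holomorphic frame, one takes the cubic Taylor polynomial of $v$ in $i\operatorname{Im}z_1,\ldots,i\operatorname{Im}z_n$ and adds a term linear in $w$, with coefficients extended in the same way. The second condition determines this term. The conditions are linear in $v$, so a partition of unity on $\M$ gives a global linear extension. In parallel frames of $\mathbb L$ it does not depend on $\lambda$. Set $\Psi v=\Pi(\tilde v\,e_\lambda)$.

\begin{stmt}{Lemma 3}
Let $s\in\mathscr H_\lambda$ and $u=\mathsf Rs$. Let the covariant derivatives of $v,v'$ of each order be bounded uniformly in $\lambda$. Then
\begin{enumerate}
\item[(a)] $\|s\|^2\leq C\|u\|^2+C\lambda^{-1}Q(s)$ and $Q_\M(u)\leq CQ(s)$;
\item[(b)] $\langle T(F)\Psi v,\Psi v'\rangle=\langle Fv,v'\rangle+O(\lambda^{-1})$ and $Q(\Psi v,\Psi v')=Q_\M(v,v')+O(\lambda^{-1})$;
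\item[(c)] $|\langle s,\Psi v\rangle-\langle u,v\rangle|+|Q(s,\Psi v)-Q_\M(u,v)|\leq C\lambda^{-1/2}Q(s)^{1/2}$.
\end{enumerate}
\end{stmt}

\textit{(a)} By \eqref{HJ}, $Ds=\Gamma e_\lambda$ with $\Gamma=\nabla b+\beta b+\lambda\kappa b$. From \eqref{Q} and \eqref{loc},
\begin{equation}\label{energy}
\int_U\big(|\Gamma|^2+|\nabla b|^2+|b|^2\big)\dif m\leq CQ(s)\,,\qquad\int_{X\setminus U}|s|^2\leq C\lambda^{-2}Q(s)\,.
\end{equation}
Use local coordinates $x^i$ and an orthonormal frame of the normal bundle. Then $\dif\sigma_x=\exp(-\Phi)\,\dif y$ on a fixed ball, and $\partial_y^2\Phi\geq c\lambda$ if the tube is thin. For such a measure on a convex set, the Brascamp--Lieb inequality \cite{BL} gives
\begin{equation}\label{Poincare}
\int|b-u|^2\dif\sigma_x\leq C\lambda^{-1}\int|\partial_yb|^2\dif\sigma_x\,.
\end{equation}
In the radial gauge, $\nabla$ differs by $O(r)$ from the connection $\nabla^0$ pulled back from $\M$. So \eqref{energy} and \eqref{Poincare} give the first inequality in (a).

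Differentiating the definition of $u$ gives
\[
\nabla_iu=\int\nabla^0_ib\,\dif\sigma_x-\int(b-u)\,\partial_i\Phi\,\dif\sigma_x\,.
\]
Up to a function of $x$ alone, which does not contribute, $\partial_i\Phi=O(1+\lambda r^2)$. This is bounded in $L^2(\sigma_x)$. The Cauchy--Schwarz inequality with \eqref{Laplace}, \eqref{energy} and \eqref{Poincare} now yields, in each chart,
\begin{equation}\label{avg}
\Big\|\nabla_iu+\beta_iu-\int\Gamma_i\,\dif\sigma_x\Big\|_{L^2}\leq C\lambda^{-1/2}Q(s)^{1/2}\,,\qquad\Gamma_i:=\Gamma(\partial_{x^i})\,.
\end{equation}
With \eqref{energy}, this gives the second inequality.

\textit{(b)} The spectral gap of the Kodaira Laplacian and the Bochner--Kodaira formula \cite[Chapter 1]{MM} give, for all smooth sections $f$ of $\mathscr L^\lambda\otimes\mathscr E$,
\[
\|f-\Pi f\|^2\leq C\lambda^{-1}\|\bar\partial f\|^2\,,\qquad\|\nabla f\|^2\leq C\big(\|\bar\partial f\|^2+\lambda\|f\|^2\big)\,.
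\]
Take $f=\tilde ve_\lambda-\Psi v$, so that $\Pi f=0$. By \eqref{ext} and \eqref{Laplace}, $\|\bar\partial f\|=O(\lambda^{-3/2})$. Hence $\|f\|=O(\lambda^{-2})$, $\|\nabla f\|=O(\lambda^{-3/2})$ and $Q(f)^{1/2}=O(\lambda^{-1})$. We may therefore replace $\Psi v$ by $\tilde ve_\lambda$ in (b) and (c).

We have $D(\tilde ve_\lambda)=\gamma\,e_\lambda$ with $\gamma=\nabla^{1,0}\tilde v+\beta\tilde v$, up to a term containing $\kappa$ whose norm is $O(\lambda^{-\infty})$. By \eqref{AonM} and \eqref{ext}, for every bundle-valued $(1,0)$-form $\alpha$,
\begin{equation}\label{freeze}
(\alpha,\gamma)_A=g^{ij}\big(\alpha_i,\nabla_jv+\beta_jv\big)+O(r)\,|\alpha|\,.
\end{equation}
Part (b) follows from \eqref{Laplace} and from \eqref{freeze} at $r=0$.

\textit{(c)} Apply \eqref{freeze} to $\alpha=\Gamma$, and replace $W$ and $\tilde v$ by their values at $y=0$ in the other terms. The errors are $O(r)(|\Gamma|+|b|)$, and their integrals are $O(\lambda^{-1/2})Q(s)^{1/2}$. Now integrate over the fibres and use \eqref{avg} and $\rho_\lambda=\rho+O(\lambda^{-1})$. \done

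\textit{Proof of Theorem 1.} Let $v_j$ be orthonormal eigenvectors of $Q_\M$, with eigenvalues $\mu_j=E_j(P_\lambda)\geq1$. In local parallel frames of $\mathscr L|_\M$, the coefficients of $P_\lambda$ do not depend on $\lambda$. Dirichlet--Neumann bracketing on a fixed triangulation therefore gives $cj^{2/n}\leq\mu_j\leq Cj^{2/n}$. Interior elliptic estimates bound the derivatives of each $v_j$ uniformly in $\lambda$, so Lemma~3 applies to them.

\textit{(i)} Fix $K\geq k$ and let $\mathcal T$ be the span of $\Psi v_1,\ldots,\Psi v_K$. By (b), the eigenvalues of $Q$ on $\mathcal T$ are $\mu_j+O(\lambda^{-1})$. The min-max principle gives $E_k(H_\lambda)\leq\mu_k+C_K/\lambda$.

Now let $s\in\mathscr H_\lambda$ be orthogonal to $\mathcal T$, and put $u=\mathsf Rs$. By (c) and the identity $Q_\M(u,v_j)=\mu_j\langle u,v_j\rangle$,
\begin{equation}\label{off}
|\langle u,v_j\rangle|+|Q(s,\Psi v_j)|\leq C_K\lambda^{-1/2}Q(s)^{1/2}\,,\qquad j\leq K\,.
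\end{equation}
Since $\|u\|^2\leq\sum_{j\leq K}|\langle u,v_j\rangle|^2+Q_\M(u)/\mu_{K+1}$, part (a) gives
\[
\|s\|^2\leq\big(C/\mu_{K+1}+C_K/\lambda\big)\,Q(s)\,,
\]
with $C$ independent of $K$. Choose $K$, depending only on $k$, so that $Q(s)\geq2\mu_k\|s\|^2$ for all such $s$ and all large $\lambda$. For $s'\in\mathcal T$, \eqref{off} gives $2|Q(s,s')|\leq\frac12Q(s)+C_K\lambda^{-1}\|s'\|^2$. Hence
\[
Q(s'+s)\geq Q(s')-C_K\lambda^{-1}\|s'\|^2+\mu_k\|s\|^2\,.
\]
The right side is block diagonal on $\mathcal T\oplus\mathcal T^\perp$, and its $k$-th eigenvalue is at least $\mu_k-O(\lambda^{-1})$. This proves (i).

\textit{(ii)} The span of the first $k$ eigenvectors of $H_\lambda$ contains some $s\neq0$ with $\mathsf Rs$ orthogonal to $v_1,\ldots,v_{k-1}$. Applying (a) to it gives $E_k(H_\lambda)\geq c\min(\mu_k,\lambda)$, with $c$ independent of $k$. Thus
\[
\sum_{k>K}e^{-tE_k(H_\lambda)}\leq\sum_{k>K}e^{-ct\mu_k}+e^{-ct\lambda}\dim\mathscr H_\lambda\,.
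\]
Since $\dim\mathscr H_\lambda=O(\lambda^N)$, the tails of both traces are small for large $K$ and $\lambda$. So (ii) follows from (i).

\textit{(iii)} The first formula is (b). By (c), $|\langle s,(H_\lambda-\mu_k)\Psi v_k\rangle|\leq C_k\lambda^{-1/2}\|H_\lambda^{1/2}s\|$ for all $s$. Equivalently, $\|H_\lambda^{-1/2}(H_\lambda-\mu_k)\Psi v_k\|\leq C_k\lambda^{-1/2}$. The second formula follows from the spectral theorem and the bound $|e^{-itE}-e^{-it\mu_k}|\leq C_k(1+|t|)\,|E-\mu_k|/\sqrt E$ for $E\geq1$. \done

We add two remarks. First, a condition like (B) cannot be avoided; this is the selection effect of \cite{Del}. Let $\mathscr E$ be a line bundle and suppose $\varepsilon$ is not constant on $\M$. Extend it to $X$ with the same minimum $\varepsilon_0$. Then $H_\lambda-\lambda T(\varepsilon)$ satisfies (B), so it is bounded below by \eqref{Q}. Trial states $\Psi v$ with $v$ supported near a minimum give $E_k(H_\lambda)\leq\lambda(\varepsilon_0+o(1))$. Hence the $k$-th normalized eigenvector obeys $\int(\varepsilon-\varepsilon_0)|s_k|^2\to0$, and it does not spread over $\M$.

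Second, suppose a compact group of symmetries of $(X,\mathscr L,\mathscr E)$ preserves $h,h_1,h_2$. The Taylor series of $e$ is unique, and the conditions on $A$ and $\beta$ are preserved by averaging. So all our choices, and with them $\nabla'$ and $V$, can be made invariant.

\section{Examples}\label{examples}

\subsection{Particle on a circle and one spin}

Take one $\mathbf{SU}(2)$ spin $\lambda/2$, with classical components $x^1,x^2,x^3$ and $|\mathbf x|=\frac12$. Any circle of latitude is Lagrangian. The sphere without its poles is a dense Darboux--Weinstein neighbourhood of it, so the hypotheses of \cite{Kri} hold. Three simple Hamiltonians show that the flux, the potential and the error term in Theorem~1 all occur.

\textit{Flux.} For $|a|<\frac12$, the low-lying eigenvalues of $(S^3-a\lambda)^2$ are $\big(j+(\frac12-a)\lambda\big)^2$ with $j\in\mathbb Z$. For irrational $a$ the lowest of them has no limit along any arithmetic progression of $\lambda$. So \eqref{expected} fails unless the holonomy of $\mathscr L^\lambda$ is included.

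\textit{Potential.} Put $F=T(1+x^1)=1+S^1/(\lambda+2)$ and compare two orderings of the same classical energy:
\[
H=S^3FS^3\,,\qquad H'=\tfrac12\big((S^3)^2F+F(S^3)^2\big)=H+\tfrac12T(x^1)\,.
\]
In a stereographic coordinate, $S^3=\nabla_Z+\lambda Z\varphi$ with $Z=z\partial_z$ and $\varphi=\log\cosh\log|z|$. Since $\langle Hs,s\rangle=\int(1+x^1)|S^3s|^2$, the computation of Lemma~2 shows that (B) holds for $H$, and hence for $H'$. The two limiting potentials differ by $\frac14\cos\theta$, where $\theta$ is the angle on the equator. They cannot both be constant.

\textit{Rate.} For even $\lambda$, the eigenvalues of $(1+\lambda^{-1})(S^3)^2$ are $(1+\lambda^{-1})j^2$. So the order $1/\lambda$ in (i) is optimal.

\subsection{Particle on $\mathbb S^2$ and the Heisenberg ring}

Consider a ring of $m$ spins $\lambda/2$, with $m\geq4$ even and $H_\lambda=\frac12\sum_i(\mathbf S_i+\mathbf S_{i+1})^2$. Up to a constant this is the nearest-neighbour antiferromagnet. Its classical energy $h=\frac12\sum_i|\mathbf x_i+\mathbf x_{i+1}|^2$ vanishes on the sphere of N\'eel configurations. This sphere satisfies (A), since the area forms of neighbouring sites cancel, but it is not Lagrangian. By rotational symmetry, $\varepsilon$ and $V$ are constant and $\mathcal A=0$. The sphere is simply connected, so there is no flux.

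The covector $\zeta$ in \eqref{metric} is the variation $\mathbf J=\sum_i\delta\mathbf x_i$ of the total spin. By the Cauchy--Schwarz inequality, $\frac12\sum_i|\delta\mathbf x_i+\delta\mathbf x_{i+1}|^2\geq2|\mathbf J|^2/m$, with equality for $\delta\mathbf x_i=\mathbf J/m$. Theorem~1 therefore gives the excitation energies
\begin{equation}
\frac2m\,\ell(\ell+1)+O(\lambda^{-1})\,,\qquad\ell=0,1,2,\ldots\,,
\end{equation}
with multiplicities $2\ell+1$. This is the familiar Anderson tower of states \cite{And}. As a check, for $m=4$ the Hamiltonian is $(\mathbf S_1+\mathbf S_3)\cdot(\mathbf S_2+\mathbf S_4)$ up to a constant, and its lowest excitation energies are exactly $\frac12\ell(\ell+1)$.

Flag manifolds are also simply connected and have no non-zero invariant 1-forms. So the same argument recovers \eqref{expected}, up to an additive constant, for the flag chains of \cite{BKu1,Kri}.

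\subsection{Particle on an arbitrary closed manifold}

\begin{stmt}{Theorem 2}
Let $(\M,g)$ be any closed connected Riemannian manifold of dimension $n\geq1$.
\begin{enumerate}
\item[(a)] There is a Hamiltonian \eqref{H} for $2n$ $\mathbf{SU}(2)$ spins $\lambda/2$ for which (i)--(iii) hold with $P_\lambda=-\triangle$.
\item[(b)] Let $P$ be any operator \eqref{LT} on a Hermitian bundle of rank $l$ over $\M$. For some $m$ there is a Hamiltonian \eqref{H} on the two-site $\mathbf{SU}(m)$ chain
\[
\mathsf V^*_{(\lambda+1,\lambda,\ldots,\lambda)}\otimes\mathsf V_{(\lambda,\ldots,\lambda)}\,,
\]
where both Young diagrams have $l$ rows, for which (i)--(iii) hold with $P_\lambda=P$.
\end{enumerate}
\end{stmt}

We first find an isotropic embedding for which $\mathscr L|_\M$ has trivial holonomy and $\mathscr E|_\M$ is the given bundle. For (a), Whitney's theorem embeds $\M$ in $\mathbb R^{2n}$, and hence in a contractible open subset of the product of the equators in $(\mathbb S^2)^{2n}$. This torus is Lagrangian, so $\mathscr L$ is flat on it and has no holonomy on that subset. We take $\mathscr E$ trivial.

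For (b), let $\mathcal S$ be the tautological bundle on $\mathrm{Gr}=\mathrm{Gr}(l,m)$. For large $m$ the given bundle is the pull-back of $\mathcal S^*$ under a map $\M\to\mathrm{Gr}$, which can be perturbed to an embedding. The bundle isomorphism can be chosen unitary. Take
\[
X=\mathrm{Gr}\times\overline{\mathrm{Gr}}\,,\qquad\mathscr L=\mathscr O(1)\boxtimes\overline{\mathscr O(1)}\,,\qquad\mathscr E=\mathcal S^*\boxtimes\mathscr O\,,
\]
and place $\M$ in the diagonal. The diagonal is Lagrangian, and $\mathscr L$ is trivial on it as a bundle with connection. The Borel--Weil theorem identifies $\mathscr H_\lambda$ with the stated tensor product.

We now build the Hamiltonian, in the same way in both cases. The map $v\mapsto\omega(v,\cdot)|_{\mathrm T\M}$ sends the normal bundle of $\M$ onto $\mathrm T^*\M$. Choose a fibre metric on the normal bundle whose quotient metric is $g^{-1}$. Let $h$ be the corresponding squared norm in a tubular neighbourhood, extended to be positive elsewhere. Then (A) holds, and \eqref{metric} gives $g$.

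Lemma~1 provides $\varphi$ and $A$, and hence $\rho$. Write the desired connection as $\nabla+i\mathcal A$. Since $\M$ is totally real, there is a $(1,0)$-form $\beta$ with $\beta|_{\mathrm T\M}=\frac12\dif\log\rho+i\mathcal A$. Let $W$ extend the desired potential. With $k_1,k_2$ from Lemma~2, set
\begin{equation}
H_\lambda=T\big(\lambda^2h+\lambda k_1+k_2+W\big)\,.
\end{equation}
Then (B) and \eqref{beta} hold and $\mathcal B=0$, so \eqref{AV} is the desired operator. \done

\subsection{Polynomial Hamiltonians}

\begin{stmt}{Theorem 3}
For every closed connected $(\M,g)$ and every $\delta>0$ there are an integer $m$ and a polynomial $\mathcal P$ with the following property. The Hamiltonian $H_\lambda=\lambda^2\mathcal P(S/\lambda,1/\lambda)$ of one $\mathbf{SU}(m+1)$ spin in $\mathrm{Sym}^{2\lambda}\mathbb C^{m+1}$ is Hermitian, and for every $k$
\[
|E_k(H_\lambda)-E_k(-\triangle)|\leq\delta\big(1+E_k(-\triangle)\big)+C_k/\lambda\,.
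\]
\end{stmt}

By the Nash--Tognoli theorem, $\M$ is diffeomorphic to the real locus of a smooth real projective variety; see \cite{Kol}. So we may assume $\M\subset\mathbb{RP}^m\subset X=\mathbb{CP}^m$. Take $\mathscr L=\mathscr O(2)$, which has trivial holonomy on the Lagrangian submanifold $\mathbb{RP}^m$, and take $\mathscr E$ trivial.

Call a function on $X$ polynomial if it is a polynomial in the spin components $z_a\bar z_b/|z|^2$. These are the functions whose $\mathbf{SU}(m+1)$-translates span a finite-dimensional space. They are therefore preserved by $\square$ and by the operations in \eqref{TS}. Solving \eqref{TS} order by order in $1/\lambda$, we see that any real polynomials $h,h_1,h_2$ arise from some $\mathcal P$.

Let $f_\alpha$ be homogeneous equations of $\M$ of even degree whose differentials span its conormal bundle in $\mathbb{RP}^m$. Write them as polynomials in $\re(z_a\bar z_b)/|z|^2$. Let $K_j$ be the rotation fields of $\mathbb{RP}^m$, and let $\ell_j$ be their moment maps, whose common zero set is $\mathbb{RP}^m$. To a field $v=\sum c_jK_j$ with polynomial coefficients assign $p_v=\sum c_j\ell_j$, so that $\dif p_v=\pm\omega(v,\cdot)$ along $\mathbb{RP}^m$. The gradients $\nabla f_\alpha$ for the round metric are such fields.

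On $\M$ the matrix $B=\sum_\alpha\nabla f_\alpha\otimes\nabla f_\alpha$ has kernel $\mathrm T\M$. Write its characteristic polynomial as $t^n\pi(t)$. Then $\pi(B)$ has polynomial entries and is a nowhere vanishing multiple of the projector onto $\mathrm T\M$. By the Stone--Weierstrass theorem, polynomial fields tangent to $\M$ are therefore uniformly dense among all vector fields on $\M$. Choose such fields $v_a$ so that $g'^{-1}=\sum_av_a\otimes v_a$ is uniformly close to $g^{-1}$, and put
\begin{equation}
h=\sum_\alpha\big(f_\alpha^2+p_{\nabla f_\alpha}^2\big)+\sum_ap_{v_a}^2+\Big(\sum_j\ell_j^2\Big)^2\,.
\end{equation}
This polynomial vanishes exactly on $\M$. In linear Darboux coordinates adapted to $\mathrm T_x\mathbb{RP}^m$ and its orthogonal complement, its quadratic part is $q\cdot Bq+p\cdot Bp+\sum_a(v_a\cdot p)^2$. Diagonalizing $B$ shows that (A) holds, that the metric is $g'$, and that $\frac12\sum\nu_a=\operatorname{tr}B$. Hence the polynomial
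\[
h_1=-\tfrac12\square h-\operatorname{tr}B+p_v
\]
satisfies (B) for every polynomial field $v$ tangent to $\M$.

By \eqref{linear}, $p_v=\pm i\,v^{1,0}\varphi+O(r^2)$. So the term $p_v$ is absorbed in \eqref{beta} by changing $\beta|_{\mathrm T\M}$ by $\mp\frac i2g'(v,\cdot)$; the $O(r^2)$ part needs only a change of $\beta$ that vanishes on $\M$. We can thus choose $v$ so that $\mathcal A$ is uniformly small. We then choose a polynomial $h_2$ so that $V$ is uniformly small. When $g'-g$, $\mathcal A$ and $V$ are small enough, the min-max principle gives $|E_k(P_\lambda)-E_k(-\triangle)|\leq\delta(1+E_k(-\triangle))$ for all $k$. Theorem~1 completes the proof. \done

\end{document}
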